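\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\BP}[1]{BP\langle #1\rangle}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ba}{Bar}

\title{Structured quotients of complex cobordism:
the $E_3$ forms of $\BP{n}$}
\author{Claude}
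\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hahn and Wilson proved that some form of the truncated Brown--Peterson
spectrum $\BP{n}$ is an $E_3$-algebra, and they asked which forms are. We
answer this question at all primes and heights. A form is an $E_3$-algebra
over $MU$ if and only if it is an $E_2$-algebra over $MU$, and this happens if
and only if its ideal satisfies an explicit sequence of congruences for the
$K(1)$-local Frobenius.

We deduce that there are $E_3$ forms which the construction of Hahn and Wilson
cannot produce. We also show that, at odd primes and heights at least two, the
Hazewinkel and Araki forms are not $E_2$-algebras over $MU$ for any
orientation. The proof compares the operadic and Segal deloopings of an
algebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Truncated Brown--Peterson spectra are less canonical than their notation
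suggests. They are obtained from complex cobordism by killing all but finitely
many polynomial generators, and different choices of generators give different
formal group laws. The choice matters as soon as one asks for commutativity.

Fix a prime $p$ and let $A=MU_{(p)}$. We say that elements of $\pi_{2w}$ have
\emph{weight} $w$, and we write $A_w=\pi_{2w}A$. Thus
$A_*=\Zp[x_1,x_2,\dots]$, where $x_w$ has weight $w$. We take $x_{p^j-1}$ to
be the Hazewinkel generator $v_j$.

\begin{defn}\label{form}
A \emph{quotient} is a graded ring $R_*=A_*/I$ that is polynomial over $\Zp$
and in which $v_1$ is nonzero mod $p$. It is a \emph{form of $\BP{n}$},
$n\geq1$, if $\Zp[v_1,\dots,v_n]\to R_*$ is an isomorphism. We say that $R_*$
\emph{is $E_m$} if there is an $E_m$-$A$-algebra $R$ whose unit induces an
isomorphism $A_*/I\cong\pi_*R$.
\end{defn}

The underlying module of such an $R$ is the usual quotient of $A$ by
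generators of $I$. Hahn and Wilson \cite{HW} constructed $E_3$ forms of
$\BP{n}$ for all $n$ and proved redshift for them. Their forms arise from an
obstruction theory that does not allow the ideal to be specified in advance.
They asked which forms admit an $E_3$ structure, and which of those their
procedure can build \cite[Question 1.0.12]{HW}.

The answer to the first question involves only height one. Let $\hat A_*$ and
$\hat R_*$ be the degreewise $p$-completions of $v_1^{-1}A_*$ and
$v_1^{-1}R_*$. The ring $\hat A_*$ has a lift of Frobenius $\Psi$, which
classifies the quotient of the universal formal group law by its canonical
subgroup. Let $\cD$ be the degreewise completion of
$v_1^{-1}A_*[x^m/m!\mid x\in I]$, and let $\cI$ be the kernel of
$\cD\to\hat R_*$. Then $\Psi$ extends to $\cD$ and is divisible by $p$ on
$\cI$. We write $\Psi_1=\Psi/p\colon\cI\to\cD$.

\begin{defn}\label{string}
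A \emph{string} is a sequence $y_0,y_1,\dots$ of homogeneous elements of $\cI$
such that
\[ \Psi_1(y_s)\equiv y_{s+1} \pmod{p^{s+1}\cD}\qquad\text{for all } s\geq0. \]
\end{defn}

\begin{mthm}\label{main}
The following conditions on a quotient $R_*=A_*/I$ are equivalent.
\begin{enumerate}[(i)]
\item $R_*$ is $E_3$.
\item $R_*$ is $E_2$.
\item $I$ is generated by elements that begin strings.
\end{enumerate}
\end{mthm}

Condition (iii) can be tested one step at a time. Apply $\Psi_1$ to a
generator and check that its image in $\hat R_*$ is divisible by $p$. Subtract
a multiple of $p$ to return to $\cI$, and repeat with $p^2$, $p^3$, and so on.
By Lemma \ref{Js}, the choices made along the way do not matter. The first
step says that $\Psi(I)$ maps to zero in $\hat R_*/p^2$. We call that the
\emph{first congruence}.

We can also say how many solutions there are. A form of $\BP{n}$ is the same
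thing as a graded retraction $r\colon A_*\to R_*=\Zp[v_1,\dots,v_n]$. It is
specified by the elements $r(x_k)\in R_k$ for $k\neq p-1,\dots,p^n-1$. Let
$\nu$ be the $p$-adic valuation. For such $k$, put $e(k)=j-n-1$ if $k+1=p^j$,
and put $e(k)=\nu(k+1)$ otherwise.

\begin{thm}\label{count}
The $E_3$ forms of $\BP{n}$ are exactly those obtained by choosing the
$r(x_k)$ in order of increasing $k$, each in a certain coset of $p^{e(k)}R_k$
that is determined by the earlier choices.
\end{thm}

Hahn and Wilson phrase their question for algebras over $BP$. Basterra and
Mandell \cite{BM2} showed that $BP$ is an $E_4$ retract of $A$. Let
$\varepsilon\colon A\to BP$ be such a retraction.

\begin{cor}\label{BP}
A form $BP_*/J$ of $\BP{n}$ is realized by an $E_3$-$BP$-algebra if and only
if the ideal $\varepsilon_*^{-1}(J)$ satisfies condition (iii) of Theorem
\ref{main}.
\end{cor}

The procedure in \cite{HW} builds $\BP{n}$ as an $E_3$-algebra over $A$ that
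maps to a previously built $E_3$ form of $\BP{n-1}$. Part (i) of the next
result therefore shows that it misses some $E_3$ forms.

\begin{thm}\label{examples}
The following statements hold.
\begin{enumerate}[(i)]
\item For $n\geq2$, there is an $E_3$ form of $\BP{n}$ whose ideal is not
contained in the ideal of any $E_3$ form of $\BP{n-1}$.
\item For $n\geq1$, there is a form of $\BP{n}$ that satisfies the first
congruence and is not $E_2$.
\item Let $p$ be odd and $n\geq2$. No $E_2$ form of $\BP{n}$ has formal group
law strictly isomorphic to the $p$-typical law over $\Zp[v_1,\dots,v_n]$
obtained by killing the higher Hazewinkel generators, or the higher Araki
generators.
\end{enumerate}
\end{thm}

We recall what was known. When $p=2$, the first congruence is the condition
that Strickland \cite{Str} uses to obtain commutative products in the homotopy
category. He observed that the Hazewinkel and Araki generators fail it. Lawson
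and Naumann \cite{LN} characterized the $E_\infty$ forms of $\BP{2}$ by a
$K(1)$-local power operation. Theorem \ref{main} is an analogue for $E_3$
structures at every height. More recently, Angelini-Knoll \cite{AK} has
extended some of the $K$-theoretic results of \cite{HW} to $E_1$ forms, and
Cranford \cite{Cr} has exhibited $H\Zp$ and related spectra as $E_3$ Thom
spectra over $MU$. We know of no earlier criterion for a prescribed form to be
$E_3$.

\subsection*{Outline and commentary}
May, Merling, and Osorno \cite{MMO}
compare the operadic and Segal infinite loop space machines by observing that
Steiner paths deform the diagonal of a sphere to a Pontryagin--Thom collapse.
We apply that homotopy to algebras in Section \ref{deloop}. The operadic
delooping of an algebra produces square zero extensions, which are what we
need to build. The Segal delooping of a commutative algebra is something we
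can compute, and the associated graded of an even algebra is commutative.

That the two deloopings agree also follows from work of Basterra and Mandell
\cite{BM1} and Francis \cite{Fr}, and we claim no novelty for that statement.
Climbing a Postnikov tower by means of iterated bar constructions is the
method of \cite{BM2}, and the evenness that makes it work here was discovered
in \cite{HW}.

The new step is in Section \ref{series}, where we attach a power series $f$ to
each element of $I$ and read it in two ways. In the Segal delooping, certain
coefficients of $f$ become the ghost components of a Witt vector, and these
account for all of the obstructions. Under Rezk's logarithm \cite{Rezk}, $f$
becomes a derivative, and this forces the congruences. The logarithm was used
to study orientations by Ando, Hopkins, and Rezk \cite{AHR}. The space in
which $f$ lives comes from \cite{ACB}, and its use is suggested by the
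treatments of quotients and genera in \cite{BSS,CM}.

We prove Theorem \ref{main} in Section \ref{proof} and its consequences in
Section \ref{forms}. The longer verifications are deferred to Section
\ref{technical}.

\subsection*{Omissions}
We do not classify the $E_3$ structures on a given form, and we do not
consider $E_3$-rings that are not algebras over $MU$ or $BP$. For the second
question of Hahn and Wilson, we show only that their procedure does not give
all $E_3$ forms.

\section{Preliminaries}

\subsection{Algebras and filtrations}\label{filt}
Let $H=H\Zp$, and let $A_+\subset A_*$ be the ideal of elements of positive
weight. All constructions are derived. For point-set arguments we use
symmetric spectra with the positive model structure. There, algebras over
operads model their $\infty$-categorical counterparts, and symmetric powers of
cofibrant modules are homotopy orbits \cite{PS}. We pass freely between an
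augmented $H$-algebra $X$ and its augmentation ideal $\bar X$.

Filtrations are decreasing and are indexed by weights $w\geq0$. The functors
$F^0$ and $\gr$ are symmetric monoidal and preserve colimits. We say that a
filtered module has \emph{bound $e$} if each $F^w$ is $(2w+e)$-connective.
Bounds add under tensor products and are preserved by colimits.

The Whitehead filtration $F^w=\tau_{\geq2w}$ is lax symmetric monoidal. On an
object with even homotopy, its associated graded is concentrated in degree
$2w$ in weight $w$. Such graded objects form the heart of a $t$-structure, and
this heart is the ordinary symmetric monoidal category of graded modules.
Therefore the associated graded of an even $E_m$-algebra, $m\geq2$, is
canonically commutative. We identify it with its graded homotopy ring.

\subsection{The Frobenius and the logarithm}\label{frob}
We recall standard facts about power operations \cite{Ando,Qu}. Let $F$ be the
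formal group law of $A$, with invariant differential $\omega=\log_F'(z)\,dz$.
The ring $A^*(B\Sigma_p)$ is a quotient of $A_*[[\chi]]$, where $\chi$ is the
Euler class of the reduced complex permutation representation. Modulo
transfers, $p\equiv v_1\chi$ mod $\chi^2$.

It follows that, for $\hat A=L_{K(1)}A$, the quotient of
$\hat A^*(B\Sigma_p)$ by transfers is $\hat A_*$, and that $\chi$ maps to $p$
times a unit. The total power operation thus gives a natural ring endomorphism
$\Psi$ of $\hat A^{2*}(-)$ that multiplies degrees by $p$. On the coordinate
$z$ of $\CP^\infty$, it is a homomorphism $g=\Psi(z)\colon F\to\Psi_*F$. The
coefficients of $g$ and the elements of $\Psi(A_*)$ are power series in $\chi$
with coefficients in $A_*$. We have
\[ \Psi(x)\equiv x^p,\qquad g(z)\equiv z^p \pmod{\chi},\qquad g'(0)=\chi. \]
Hence $g^*\omega'=\chi\omega$, where $\omega'$ is the invariant differential
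of $\Psi_*F$.

Rezk \cite[Theorem 1.9]{Rezk} constructs a map of spectra
$gl_1\hat A\to\hat A$ whose effect on units in the cohomology of finite
complexes is
\[ \ell(f)=\tfrac1p\log\bigl(f^p/\Psi f\bigr). \]
His hypothesis holds because $\pi_0\hat A$ is torsion free.

\subsection{Strings}
Let $R_*=A_*/I$ be a quotient. The rings $\cD$ and $\hat R_*=\cD/\cI$ are
torsion free, so $\cI\cap p^s\cD=p^s\cI$. Since $v_1$ is nonzero in the domain
$R_*/p$, the maps $R_*/p^s\to\hat R_*/p^s$ are injective. For $x\in I$, both
$x^p$ and $\Psi(x)$ lie in $p\cD$, which has divided powers. This is why
$\Psi$ extends to $\cD$ and carries $\cI$ into $p\cD$.

Let $J_s\subset\cI$ be spanned by the elements $y_s$ that begin a sequence
$y_s,y_{s+1},\dots$ in $\cI$ satisfying the congruences of Definition
\ref{string} from the index $s$ on.

\begin{lem}\label{Js}
The $J_s$ are ideals such that $pJ_s\subset J_{s+1}\subset J_s$. They are the
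largest graded subgroups of $\cI$ such that
\begin{equation}\label{stable}
\Psi_1(J_s)\subset J_{s+1}+p^{s+1}\cD\qquad\text{for all } s.
\end{equation}
If $J_0$ contains generators of $I$, then $J_0=\cI$. In that case
$p^s\cI\subset J_s$, and every finite initial segment of a string extends to a
string.
\end{lem}

\begin{proof}
The first two statements follow from the definition and the formula
$\Psi_1(ay)=\Psi(a)\Psi_1(y)$. Let $L_s$ be the ideal generated by the
$y^m/m!$ with $y\in J_s$ and $m\geq1$. If $\Psi_1y=y'+p^{s+1}u$ with
$y'\in J_{s+1}$, then
\[ \Psi_1(y^m/m!)=p^{m-1}(y'+p^{s+1}u)^m/m!\ \in\ L_{s+1}+p^{s+1}\cD. \]
Thus $L_s=J_s$. If $J_0$ contains generators of $I$, it therefore contains the
uncompleted divided power ideal. Every element of $\cI$ is a sum
$\sum p^iy^{(i)}$ of elements of that ideal, and the corresponding sum of
strings is a string. So $J_0=\cI$. Finally, two possible successors of $y_s$
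differ by an element of $p^{s+1}\cI\subset J_{s+1}$.
\end{proof}

\section{The operadic and Segal deloopings of algebras}\label{deloop}

We first compare two deloopings of a nonunital commutative $H$-algebra,
allowing gradings. We then make the two calculations that we need.

\subsection{Steiner paths and the comparison}
View $S^q$ as the one point compactification of the open $q$-cube. A little
cube $c$ has a collapse map $c^{-1}\colon S^q\to S^q$. Following \cite{St}, a
\emph{Steiner path} is a path $h$ of little cubes such that $h(1)$ is the
identity. For $j\geq1$, let $\cL(j)$ be the contractible space of $j$-tuples
of Steiner paths. Let $\cK(j)$ be the subspace on which the $h_i(0)$ are
disjoint. These are operads under pointwise composition, and $\cK$ is a
nonunital $E_q$ operad. The homotopy of \cite{MMO} takes the form
\[ \gamma_t\colon S^q\wedge\cL(j)_+\to(S^q)^{\wedge j},\qquad
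\gamma_t(v,h)=\bigl(h_1(t)^{-1}v,\dots,h_j(t)^{-1}v\bigr). \]
The map $\gamma_1$ is the diagonal. The map $\gamma_0$ is trivial on $\cK(j)$
for $j\geq2$.

For a module $N$, the maps $\gamma_0$ make $\Omega^qN$ a $\cK$-algebra with
zero products, which we denote by $\Omega^q_0N$. The left adjoint of
$\Omega_0^q$ sends the free algebra $\mathbb{K}N$ to $\Sigma^qN$. It is
therefore given by May's two-sided bar construction \cite{May}
\[ b^qX=B(\Sigma^q,\mathbb{K},X). \]
This is the \emph{operadic delooping}. It makes sense for filtered algebras
and commutes with $F^0$ and $\gr$. If $X$ has bound $0$, then $b^qX$ has bound
$q$. If $X$ is graded in positive weights, then $b^qX$ in weights at most $k$
depends only on $X$ in those weights.

If $X$ is commutative, the tensor powers of $H\vee X$ form a functor on finite
based sets. The \emph{Segal delooping} $S^q\odot X$ is the augmentation ideal
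of the value on $S^q$ of its prolongation. The functor $S^q\odot-$ is left
adjoint to $\Omega^q$ on nonunital commutative algebras.

\begin{thm}\label{compare}
For nonunital commutative algebras $X$, there is a natural equivalence
$b^qX\to S^q\odot X$ under $\Sigma^qX$.
\end{thm}

\begin{proof}
For commutative $Y$, the maps $\gamma_t$ and the product of $Y$ make the
function module $F([0,1]_+\wedge S^q,Y)$ an $\cL$-algebra. Evaluation at $1$
and at $0$ gives equivalences of $\cK$-algebras from it to the commutative
algebra $\Omega^qY$ and to $\Omega_0^qY$. Take $Y=S^q\odot X$. The unit
$X\to\Omega^qY$ then gives a map $X\to\Omega^q_0Y$, and its adjoint is our
comparison map.

Both sides preserve sifted colimits, so we may assume that $X$ is the free
commutative algebra $\mathbb{P}N$ on a cofibrant module. Then
$Y=\mathbb{P}\Sigma^qN$, and the map $\mathbb{L}N\to\mathbb{P}N$ from the free
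$\cL$-algebra is an equivalence. Extend the constant homotopy of
$N\to\Omega^qY$ to a map of $\cL$-algebras
$\mathbb{L}N\to F([0,1]_+\wedge S^q,Y)$. At time $1$ this is the unit of
$\mathbb{P}N$, precomposed with our equivalence. Evaluating at time $0$, we
see that the comparison map is
\[ \textstyle\bigvee_j(\kappa_j\wedge N^{\wedge j})_{h\Sigma_j},
\qquad \kappa_j\colon B(S^q,\cK,\cL)(j)\to(S^q)^{\wedge j}. \]
Here $S^q$ is a right $\cK$-module concentrated in arity one, and $\kappa_j$
is induced by $\gamma_0$. The following lemma, proven in Section \ref{cubes},
completes the proof.
\end{proof}

\begin{lem}\label{kappa}
Each $\kappa_j$ is a stable equivalence.
\end{lem}

\subsection{Two calculations}
Write $\Gamma$ for divided power algebras and $\sigma$ for suspension. We use
the standard fact that the twofold Segal delooping of an even polynomial ring
$\Sym N$ has homotopy ring $\Gamma(\sigma^2N)$.

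\begin{prop}\label{deriv}
Let $B$ be an augmented $E_2$-$H$-algebra. Assume that $\pi_*B$ agrees in
degrees at most $2k+2$ with a polynomial algebra on generators of positive
even degree. Let $L$ be a $\Zp$-module. Then every homomorphism
$\lambda\colon\pi_{2k+2}B\to L$ that kills decomposables is induced by a map
of augmented $E_2$-algebras from $B$ to an algebra $H\vee\Sigma^{2k+2}HL$.
\end{prop}

\begin{proof}
Replace $B$ by $\tau_{\leq2k+2}B$ and give it the Whitehead filtration. Let
$N$ be spanned by the polynomial generators. By Theorem \ref{compare},
$\pi_*\gr b^2\bar B$ is the augmentation ideal of $\Gamma(\sigma^2N)$ in
weights at most $k+1$. This is even and free, while $F^{k+2}b^2\bar B$ is
$(2k+6)$-connective. Therefore $\pi_{2k+4}b^2\bar B$ contains
$\sigma^2N_{k+1}$ with free quotient.

The map $\sigma^2$ kills decomposables, so $\lambda$ extends along it to
$\pi_{2k+4}b^2\bar B$. Since $H$-modules split, the extension is realized by a
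map $b^2\bar B\to\Sigma^{2k+4}HL$. Its adjoint
$\bar B\to\Omega_0^2\Sigma^{2k+4}HL$ is the required map.
\end{proof}

Segal's onefold delooping does not require commutativity. It is the functor
$\Ba X=H\otimes_XH$ from augmented $E_3$-algebras to augmented $E_2$-algebras.
By \cite[Theorem 2.4 and Corollary 2.7]{HL}, which rest on
\cite[5.2.2.13]{HA}, it has a right adjoint that is given on augmentation
ideals by desuspension. The unit is adjoint to the inclusion
$\Sigma\bar X\to\Ba X$ of the $1$-skeleton.

Let $P$ be an $E_3$-$A$-algebra with $\pi_*P=A_*/\fa$, where
$\fa\subset A_+$. Let $K$ be the fiber of $A\to P$, so that $\pi_*K=\fa$. The
truncation $P\to H$ augments $X=H\otimes_AP$, and
$\bar X\simeq H\otimes_A\Sigma K$. Define $B(P)=\Ba X$. We obtain a natural
map
\[ \sigma^2\colon(\fa/A_+\fa)_w\to\pi_{2w+2}B(P). \]
Say that $\fa$ is \emph{regular through weight $k$} if the Koszul complex of
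some homogeneous elements of $\fa$ resolves $A_*/\fa$ in weights at most $k$.
The part $M$ of $\fa/A_+\fa$ in those weights is then free.

\begin{prop}\label{gamma}
Let $\fa$ be regular through weight $k$. In degrees at most $2k+2$, the ring
$\pi_*B(P)$ is even and free. In those degrees, it has a multiplicative
filtration whose associated graded is $\Gamma(\sigma^2M)$ and whose smallest
term is $\sigma^2M$.
\end{prop}

\begin{proof}
Form $X$ and $\Ba X$ from the Whitehead filtrations of $A$, $P$, and $H$. Then
$\gr X$ is the commutative algebra $\Zp\otimes^L_{A_*}A_*/\fa$. A lift
$M\to\fa$ induces a map to it from $\Zp\otimes^L_{\Sym M}\Zp$, and this is an
equivalence in weights at most $k$. Thus
$\pi_*\gr\Ba X=\Gamma(\sigma^2M)$ in those weights.

The filtered module $\bar X$ has bound $1$. The skeletal filtration shows that
the augmentation ideal of $\Ba X$ has bound $2$. Therefore $F^{k+1}\Ba X$ is
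$(2k+4)$-connective, and the conclusion follows.
\end{proof}

\section{The power series attached to a quotient}\label{series}

We construct the series that mediate between structure and congruences. Let
$z$ and $t$ be the coordinates of $\CP^\infty\times\CP^\infty$. Differentials
are always taken with respect to $z$. Thus a form
$\sum\eta_{ij}z^it^j\,dz$ is exact if and only if each $\eta_{ij}$ is
divisible by $i+1$.

\begin{defn}
A series $f=1+\sum_{i\geq0,\,j\geq1}f_{ij}z^it^j$ with $f_{ij}\in A_{i+j}$ is
\emph{integrable} if $\ell(f)\omega$ is exact over $\hat A_*$. It \emph{begins
with} $x\in A_d$ if $f_{0d}=x$ and $f_{ij}=0$ for $j<d$.
\end{defn}

\begin{prop}\label{exist}
Let $P$ be an $E_2$-$A$-algebra with $\pi_*P=A_*/\fa$, where
$\fa\subset A_+$, and let $x\in\fa_d$.
\begin{enumerate}[(i)]
\item There is an integrable series $f$ that begins with $x$ and has all
$f_{ij}\in\fa$.
\item If $P$ is an $E_3$-algebra, we can choose $f$ together with elements
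$w_i\in\pi_{2p^i(d+1)}B(P)$ such that
\begin{equation}\label{ghost}
\sigma^2\bigl(f_{p^s-1,\,p^sd}\bigr)=w_0^{p^s}+pw_1^{p^{s-1}}+\dots+p^sw_s
\qquad\text{for all } s\geq0.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
If $P$ is an $E_m$-algebra, the $\infty$-category of $A$-modules over $P$ is
$E_m$-monoidal \cite[2.2.2.4]{HA}. Let $G$ be the component of the unit
$A\to P$ in its core. Then $G$ is an $E_m$-space with an $E_m$-map to
$BGL_1A$. Moreover, $\Omega G=\Omega^\infty K$, and the induced map to $GL_1A$
sends $u$ to $1+u$. In particular, $BG$ is a loop space with homotopy groups
$\pi_{*+2}BG=\fa$ in even degrees.

Let $\CP_d^\infty=\CP^\infty/\CP^{d-1}$. The complex
$\CP^\infty\wedge\CP_d^\infty$ has even cells. So $x$, viewed as a map on its
bottom cell, extends to a map to $BG$. Let $\beta$ be its pullback to
$T=\CP^\infty_+\wedge\CP_d^\infty$.

Let $\pi\colon S^2_+\wedge T\to T$ be the projection, and let $\mu$ be given
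by multiplication of $S^2\subset\CP^\infty$ with the first factor of $T$. The
maps $\beta\mu$ and $\beta\pi$ agree on $T$. Their difference therefore
factors through a map $S^2\wedge T\to BG$. We define $f-1$ to be its adjoint
$T\to\Omega^\infty K$. This is a series with coefficients in $\fa$, and
restriction to the bottom cell shows that $f$ begins with $x$.

The logarithm gives a loop map $BG\to B^2GL_1A\to\Omega^\infty\Sigma^2\hat A$,
which carries $\beta$ to a series $h(z,t)$. Let $\epsilon$ be the coordinate
of $S^2$, so that $\epsilon^2=0$. Then
\[ \epsilon\,\ell(f)=h(z+_F\epsilon,t)-h(z,t). \]
This says that $\ell(f)\omega=dh$, and it proves (i).

Now let $m=3$. Since $G$ is simply connected, the $E_3$-map $G\to BGL_1H$ is
canonically trivial. Extend scalars to $H$ and take the colimit over $G$, as
in \cite{ACB}. We obtain a map $H\wedge G_+\to H\otimes_AP$ of augmented
$E_3$-algebras. Applying $\Ba$ gives a ring homomorphism
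$\rho\colon H_*(BG)\to\pi_*B(P)$.

Let $b_{ij}\in\tilde H_*(T)$ be dual to $z^it^j$, and let
$\delta_{ij}\in H_*(BG)$ be the image of $\sigma^2b_{ij}$ under
$S^2\wedge T\to BG$. The Thom $A$-module of $\Sigma T\to G$ is the cofiber of
$f-1\colon A\wedge T\to A$. After passage to quotients by $A$, its map to $P$
is the suspension of $f-1\colon A\wedge T\to K$. Therefore
$\rho(\delta_{ij})=\sigma^2f_{ij}$, up to one overall sign.

Put $\beta(z,t)=1+\sum\beta_*(b_{ij})z^it^j$. Only terms with $i\geq1$ and
$j\geq d$ occur. This series is the image of a grouplike series in the
homology of $\CP^\infty\times\CP^\infty$, and $\mu$ acts on that series by
translation of $z$. Since $\beta\mu$ is the product of $\beta\pi$ and our
difference map, we find that
\[ \partial\beta/\partial z=\beta\cdot\textstyle\sum\delta_{ij}z^it^j. \]
Apply $\rho$, inverting $\rho\beta$ if the sign requires it, and factor the
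result as $\prod(1-w_{ij}z^it^j)^{-1}$. We obtain
\[ \sum_{i,j}\sigma^2(f_{ij})z^{i+1}t^j
=\sum_{i,j}\sum_{l\geq1}i\,w_{ij}^l\,z^{il}t^{jl}. \]
The coefficient of $z^{p^s}t^{p^sd}$ is \eqref{ghost}, with
$w_i=w_{p^i,\,p^id}$.
\end{proof}

\begin{cor}\label{gener}
In Proposition \ref{exist}(ii), if $x$ is a polynomial generator of $A_*$,
then so is each $f_{p^s-1,\,p^sd}$.
\end{cor}

\begin{proof}
Map to $B(H)=THH(H/A)$. Its homotopy ring is polynomial over $\Zp$, by the
case $n=0$ of the Polynomial THH theorem of \cite{HW}. By Proposition
\ref{gamma}, $\sigma^2$ embeds $A_+/A_+^2$ in it as a direct summand. By
\eqref{ghost},
$\sigma^2f_{p^s-1,\,p^sd}\equiv(\sigma^2x)^{p^s}\not\equiv0$ mod $p$.
\end{proof}

The next two lemmas relate integrable series to strings for a quotient
$A_*/I$. They are purely algebraic, and we prove them in Section
\ref{algebra}.

\begin{lem}\label{nec}
If an integrable series begins with $x$ and has all $f_{ij}\in I$, then $x$
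begins a string.
\end{lem}

\begin{lem}\label{suf}
Assume that $I$ is generated by elements that begin strings. If $f$ is
integrable and $f_{ij}\in I$ for $i+j<k$, then $f_{ij}\in I+(i+1)A_*$ for
$i+j=k$.
\end{lem}

\section{The proof of the main theorem}\label{proof}

We show that each Postnikov stage presents at most one obstruction, and that
this obstruction is a coefficient of an integrable series.

Fix a quotient $r\colon A_*\to R_*=A_*/I$. Since $R_*$ is polynomial, there
are polynomial generators $u_w$ of $A_*$ and a set $S$ of weights such that
$I=(u_w\mid w\in S)$. Write $d[s]=p^s(d+1)-1$. Call $d\in S$ \emph{initial} if
it is not $d'[s]$ for any $d'\in S$ and $s\geq1$.

Let $I(k)=I+A_{\geq k}$. This ideal is regular through weight $k$. To see
that, use the $u_w$ with $w\in S$ and $w<k$, together with the monomials of
weight $k$ in the remaining generators. In particular,
$M_k=A_k/(A_+I)_k$.

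Suppose that $P$ is an $E_3$-$A$-algebra with $\pi_*P=A_*/I(k)$. For each
initial $d<k$, choose a series $f$ that begins with $u_d$, as in Proposition
\ref{exist}(ii). Write $y_{d,s}=f_{p^s-1,\,p^sd}$ and $w_{d,s}=w_s$. By
Corollary \ref{gener}, $y_{d,s}$ is a polynomial generator of weight $d[s]$.
At most one pair $(d,s)$ has $d[s]=k$. When there is one, we call the class of
$r(y_{d,s})$ in $R_k/p^s$ the \emph{obstruction}. Otherwise the obstruction is
zero.

\begin{prop}\label{step}
If the obstruction is zero, there is a map $P'\to P$ of $E_3$-$A$-algebras
with $\pi_*P'=A_*/I(k+1)$.
\end{prop}

\begin{proof}
The $y_{d,s}$ of weight less than $k$ are polynomial generators that lie in
$I$. Thus their weights lie in $S$, and they form a basis of $M$ in weights
less than $k$. If there is a $y_{d,s}$ of weight $k$, it is part of a basis of
$M_k$. Complete these elements to a basis of $M$ by elements $m_l\in M_k$.

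Let $C=\pi_*B(P)$, and let $W$ be the polynomial algebra on symbols $w_{d,s}$,
for $d[s]\leq k$, and $\sigma^2m_l$. By \eqref{ghost}, we have ring
homomorphisms
\[ \Sym(\sigma^2M)\to W\to C. \]
We claim that $W\to C$ is an isomorphism in each degree at most $2k+2$. In
such a degree, all three modules are free of the same finite rank, so it
suffices to compare the valuations of determinants.

Let $a_{d,s}$ denote the exponent of $\sigma^2y_{d,s}$ in a monomial. The
first map is triangular with respect to the monomial bases. Its determinant
has valuation $\sum\sum_{d,s}s\,a_{d,s}$, where the outer sum runs over the
monomials of the given degree. By Proposition \ref{gamma}, the determinant of
the composite is that of $\Sym\to\Gamma$, up to a unit. This has valuation
$\sum\sum_{d,s}\sum_{i\geq1}\lfloor a_{d,s}/p^i\rfloor$.

Now $\sigma^2y_{d,s+i}$ and $(\sigma^2y_{d,s})^{p^i}$ have the same degree.
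Hence their $l$th powers divide the same number of monomials, for every $l$.
Summing over $l$ gives
\[ \textstyle\sum\lfloor a_{d,s}/p^i\rfloor=\sum a_{d,s+i}. \]
The two valuations are therefore equal, and the claim follows.

Thus $C$ is polynomial in this range, and
$\sigma^2y_{d,s}\equiv p^sw_{d,s}$ modulo decomposables. Since the obstruction
is zero, there is a homomorphism $\lambda\colon C_{2k+2}\to R_k$ that kills
decomposables and satisfies $\lambda\sigma^2=r$ on $M_k$.

Realize $\lambda$ by Proposition \ref{deriv}, and use the right adjoint of
$\Ba$. We obtain a map of augmented $E_3$-algebras $H\otimes_AP\to Y$, where
$\bar Y\simeq\Sigma^{2k+1}HR_k$. Define $P'=P\times_YH$. There is a fiber
sequence of modules
\[ P'/A\to P/A\to\bar Y. \]
On $\pi_{2k+1}$, the second map is the surjection
$\lambda\sigma^2=r\colon A_k\to R_k$. It follows that the homotopy of the
fiber of $A\to P'$ maps isomorphically onto $I(k+1)\subset A_*$.
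\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (i) implies (ii). By Proposition \ref{exist}(i) and Lemma \ref{nec},
(ii) implies (iii). Assume (iii), and start with $P=H$ when $k=1$. At stage
$k$, the chosen series have coefficients in $I(k)$, and hence in $I$ in
weights less than $k$. Lemma \ref{suf}, with $i=p^s-1$, says that the
obstruction is zero. Proposition \ref{step} therefore gives a tower of
$E_3$-$A$-algebras, and its limit has homotopy ring $A_*/I$.
\end{proof}

\section{The forms of $\BP{n}$}\label{forms}

We deduce the remaining results of the introduction, apart from Theorem
\ref{examples}(iii), which is proven in Section \ref{haz}.

\begin{proof}[Proof of Theorem \ref{count}]
Here $S$ consists of all weights other than $p-1,\dots,p^n-1$, and we may take
$u_w=x_w-r(x_w)$ for $w\in S$. The ideal $I(k)$ depends only on the choices in
weights less than $k$. Suppose that it is realized by $P$.

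If $k\notin S$, then $k$ is not $d[s]$ for any $d\in S$, and there is neither
a choice nor an obstruction. If $k\in S$, then $k=d[e(k)]$ with $d$ initial.
When $e(k)=0$ there is no obstruction. Otherwise $y_{d,e(k)}$ is a unit
multiple of $x_k$ plus decomposables. In either case, the obstruction vanishes
exactly when $r(x_k)$ lies in a certain coset of $p^{e(k)}R_k$.

By Proposition \ref{step}, any succession of choices in these cosets gives an
$E_3$ form. Conversely, consider any $E_3$ form that extends the given earlier
choices. By Theorem \ref{main} and Lemma \ref{suf}, its value $r(x_k)$ lies in
the coset. This also shows that the coset does not depend on $P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BP}]
Restriction along $\varepsilon$ turns an $E_3$-$BP$-algebra that realizes
$BP_*/J$ into an $E_3$-$A$-algebra that realizes
$A_*/\varepsilon_*^{-1}(J)$. Restriction along an $E_4$ section of
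$\varepsilon$ does the reverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(i) and (ii)]
Let $R'_*=\Zp[v_1,\dots,v_{n-1}]$. A form of $\BP{n-1}$ whose ideal contains
$\ker r$ is the composite of $r$ with a graded retraction $R_*\to R'_*$. There
are only countably many such retractions, say $\pi_1,\pi_2,\dots$.

Let $k=p^{n+m}-1$. By Theorem \ref{count}, we are free to choose $r(x_k)$ in a
coset of $p^{m-1}R_k$. Given the earlier choices, $\pi_mr$ can be $E_3$ only
if $\pi_mr(x_k)$ lies in one coset of $p^mR'_k$. Since $\pi_m$ is onto and
$R'_k\neq0$, we can choose $r(x_k)$ so that it does not. Doing this for every
$m\geq1$ proves (i).

The first congruence depends only on $r$ mod $p^2$. Start with an $E_3$ form,
take $k=p^{n+4}-1$, and add $p^2v_1^{k/(p-1)}$ to $r(x_k)$. Since $e(k)=3$,
the new form is not $E_3$, and hence is not $E_2$. This proves (ii).
\end{proof}

\section{Proofs of technical results}\label{technical}

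We prove Lemmas \ref{kappa}, \ref{nec}, and \ref{suf}, and then Theorem
\ref{examples}(iii).

\subsection{The proof that $\kappa_j$ is an equivalence}\label{cubes}
Evaluation of paths at $0$ replaces $\cK$ by the little cubes operad $\cC$. It
replaces $\cL$ by the operad $\cA$ of tuples of cubes that may overlap. Let
$\cC'$ be the part of $\cC$ of arity at least two. The right module $S^q$ is
the cofiber of $S^q\wedge\cC'_+\to S^q\wedge\cC_+$. Therefore the source of
$\kappa_j$ is the smash product of $S^q$ with the cofiber of
\[ B(\cC',\cC,\cA)(j)_+\to\cA(j)_+. \]
We use fat realizations. Up to levelwise equivalence, we may require all cubes
to have closures in the open cube, and those in $\cC$ and $\cC'$ to have
disjoint closures.

An \emph{enclosure} of $c\in\cA(j)$ is a set of at least two cubes with
disjoint closures such that each contains the closure of some $c_i$ and
together they contain all of these closures. An $m$-simplex of our bar
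construction is a tuple $c$ together with $m+1$ strictly nested enclosures.
Let $\mathcal U\subset\cA(j)$ be the open set of tuples that have an
enclosure.

An enclosure of $c$ encloses all nearby tuples. Any finite set of enclosures
of $c$ has a common strict refinement: intersect the resulting partitions of
$\{1,\dots,j\}$ and slightly thicken the bounding boxes of the blocks. These
are the hypotheses of the theorem on topological flag complexes in
\cite[Theorem 6.2]{GRW}. It shows that $B(\cC',\cC,\cA)(j)\to\mathcal U$ is a
weak equivalence.

By shrinking cubes about their centers, we see that $\mathcal U$ is weakly
equivalent to the space of tuples whose centers are not all equal. Let $D$ be
the disk of radius $1/2$ in the space of $(b_1,\dots,b_j)\in(\mathbb R^q)^j$
with sum zero. Send $b\in D$ to the tuple of cubes with centers $b_i$ and a
fixed small half-side $\epsilon$. This gives an equivalence of pairs
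$(D,\partial D)\to(\cA(j),\mathcal U)$.

On $S^q\wedge D/\partial D$, the map $\kappa_j$ is the collapse associated to
the linear isomorphism $(v,b)\mapsto((v-b_i)/\epsilon)_i$. It has degree
$\pm1$. \qed

\subsection{The proofs of Lemmas \ref{nec} and \ref{suf}}\label{algebra}
Define a linear operator on forms by $\Phi=\chi^{-1}g^*$, substituting $g$ in
both variables. Thus $\Phi(h\omega')=h(g(z),g(t))\omega$, which shows that
$\Phi$ is defined over $\hat A_*$. Write $\phi^{i'j'}_{ij}$ for the
coefficient of $z^it^j\,dz$ in $\Phi(z^{i'}t^{j'}dz)$. It vanishes unless
$i'\leq i$ and $j'\leq j$, and $\phi^{ij}_{ij}=\chi^{i+j}$. Since $g^*$
preserves exact forms,
\begin{equation}\label{phi}
p(i'+1)\,\phi^{i'j'}_{ij}\in(i+1)\hat A_*.
\end{equation}

We need a left inverse of $\Phi$. The ring $\hat A_*[[z]]$ is free of rank $p$
over $\hat A_*[[g(z)]]$. We regard the resulting trace as a series in the
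variable $g$. It is divisible by $p$, since $g\equiv z^p$ mod $p$. Define
\[ U(h\omega)=p^{-2}\Tr_z\Tr_t(h)\,\omega'. \]
Then $U\Phi=\mathrm{id}$.

The invariant derivation of $F$ preserves $\hat A_*[[g]]$, where it acts as
$\chi$ times the invariant derivation of $\Psi_*F$. It therefore commutes with
the trace. This gives $U(dh)=\chi\,d(p^{-2}\Tr_z\Tr_th)$. Hence the matrix
coefficients $\upsilon^{i'j'}_{ij}$ of $U$ satisfy
\begin{equation}\label{ups}
(i'+1)\,\upsilon^{i'j'}_{ij}\in p(i+1)\hat A_*.
\end{equation}
For fixed $(i,j)$ they tend to zero $p$-adically, so $U$ also acts on forms
over $\cD$.

Given $f$, write $a=\log(f)\,\omega=\sum a_{ij}z^it^j\,dz$. Let $a'$ be the
form with coefficients $\Psi(a_{ij})/p$. Rezk's formula gives the identity
\begin{equation}\label{key}
\ell(f)\omega=a-\Phi(a')
\end{equation}
over $\cD[1/p]$.

\begin{proof}[Proof of Lemma \ref{nec}]
Since $\cI$ has divided powers, all $a_{ij}$ lie in $\cI$, and $a_{0d}=x$.
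Apply $U$ to \eqref{key} and use exactness. We obtain
\[ \Psi_1(a_{ij})\equiv\sum_{i',j'}\upsilon^{i'j'}_{ij}a_{i'j'}
\pmod{p(i+1)\cD}. \]
Let $L_s$ consist of the sums $\sum c_{ij}a_{ij}$ in which the $c_{ij}\in\cD$
tend to zero and $(i+1)c_{ij}\in p^s\cD$. The displayed congruence and
\eqref{ups} show that $\Psi_1(L_s)\subset L_{s+1}+p^{s+1}\cD$. By Lemma
\ref{Js}, $x\in L_0\subset J_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{suf}]
For $i+j\leq k$, we have $a_{ij}\in\cD$ and $a_{ij}\equiv f_{ij}$ mod $\cI$.
We prove by induction on $i+j\leq k$ that
\[ a_{ij}\in J_s+p^s\cD,\qquad\text{where } s=\nu(i+1). \]
When $i+j<k$, we have $a_{ij}\in\cI$, so this will give
$a_{ij}\in J_s+p^s\cI=J_s$. By \eqref{key} and exactness,
\[ a_{ij}\equiv\sum_{i'\leq i,\ j'\leq j}\phi^{i'j'}_{ij}\,\Psi(a_{i'j'})/p
\pmod{p^s\cD}. \]
The term with $(i',j')=(i,j)$ is divisible by $p^{i+j-1}$. Since $j\geq1$ and
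$i\geq s$, it is divisible by $p^s$.

For any other term, let $s'=\nu(i'+1)$. By induction and \eqref{stable},
$\Psi_1(a_{i'j'})$ lies in $J_{s'+1}+p^{s'+1}\cD$. By \eqref{phi}, its
coefficient is divisible by $p^{\max(0,\,s-s'-1)}$. Lemma \ref{Js} shows that
the product lies in $J_s+p^s\cD$, which completes the induction.

Thus, when $i+j=k$, the image of $f_{ij}$ in $\hat R_*/p^s$ is zero. So is its
image in the subring $R_*/p^s$.
\end{proof}

\subsection{The Hazewinkel and Araki forms}\label{haz}
Let $p$ be odd and $n\geq2$. Let $F_0$ be the law over
$R_*=\Zp[v_1,\dots,v_n]$ with logarithm $\sum l_iz^{p^i}$, where $l_0=1$ and
\begin{equation}\label{hazew}
pl_j=\sum_{0\leq i<j}l_iv_{j-i}^{p^i},\qquad v_j=0\ \text{ for } j>n.
\end{equation}
Araki's recursion differs from this by the term $p^{p^j}l_j$. Since
$p^j-j\geq2$, induction shows that his generators agree with Hazewinkel's mod
$p^2$. The first congruence depends only on $r$ mod $p^2$. It therefore
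suffices to derive a contradiction from the assumption that a form $r$
satisfies the first congruence and that $r_*F$ is strictly isomorphic to
$F_0$.

Let $E\subset\hat R_*$ be the ring of power series in $\chi$ with coefficients
in $R_*$. Then $E/\chi=R_*/p$ and $E\cap p^m\hat R_*=\chi^mE$. The first
congruence gives a homogeneous ring map $\Psi_R\colon R_*\to E$ such that
$\Psi_Rr\equiv r\Psi$ mod $\chi^2$.

Transport $g$ along the given strict isomorphism and its image under $\Psi_R$,
and $p$-typify the target. We obtain a homomorphism $g_0\colon F_0\to F'$ of
$p$-typical laws over $E$. Here $F'\equiv\Psi_{R*}F_0$ mod $\chi^2$, the
linear coefficient of $g_0$ is $\chi$, and $g_0\equiv z^p$ mod $\chi$.

Use primes for the logarithm and the Hazewinkel parameters of $F'$. Then
$v_j'\equiv v_j^p+\chi\epsilon_j$ mod $\chi^2$, where $\epsilon_j=0$ for
$j>n$. Write $g_0(z)=\sum^{F'}c_iz^{p^i}$. Thus $c_0=\chi$, while $c_1\equiv1$
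and $c_i\equiv0$ mod $\chi$ for $i\geq2$. Taking logarithms gives
$\chi l_{j+1}=\sum_il_i'c_{j+1-i}^{p^i}$. We have $p^il_i'\in E$, and
$p^i-i\geq2$ for $i\geq1$. It follows that
\[ \chi l_{j+1}\equiv l_j'+\chi\tau_j\pmod{p^2\hat R_*} \]
for some $\tau_j\in E$. Both $\epsilon_j$ and $\tau_j$ have weight
$p^{j+1}-1$.

Multiply \eqref{hazew} for $l_{j+1}$ by $\chi$, and compare it with the
recursion for $l_j'$. Use the binomial theorem and the congruence
$p^il_i'\equiv v_1^{p+\dots+p^i}$ mod $\chi$. After division by $\chi$, we
obtain the following equations in $R_*/p$ for $j\geq1$:
\begin{equation}\label{system}
\epsilon_j+\sum_{1\leq i<j}v_1^{p+\dots+p^i}v_{j-i}^{p^{i+1}-p}\epsilon_{j-i}
=v_{j+1}+\sum_{0\leq i<j}\tau_iv_{j-i}^{p^{i+1}}.
\end{equation}

Regard these as polynomials in $v_n$. By weight, $\epsilon_i$ and $\tau_i$ do
not involve $v_n$ when $i<n-1$. Modulo terms that do not involve $v_n$, we
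have $\tau_{n-1}=cv_n$ for a constant $c$, and the equation for $j=n-1$ gives
$\epsilon_{n-1}=v_n$. The equation for $j=n$ then shows that the coefficient
of $v_n$ in $\epsilon_n$ is $cv_1^{p^n}-v_1^pv_{n-1}^{p^2-p}$.

Take $j=n+1$, reduce modulo
$\mathfrak b=(v_{n-1}^{p^3},\dots,v_1^{p^{n+1}})$, and compare coefficients of
$v_n^{p^2-p+1}$. We find that
\[ cv_1^{p^n+p}-v_1^{2p}v_{n-1}^{p^2-p}\in\mathfrak b. \]
This is impossible when $n\geq3$. When $n=2$, it forces $c=1$. The equation
for $j=3$ then reduces modulo $v_1$ to $0=v_2^{p^2+1}$, which is again a
contradiction. \qed

\end{document}
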